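\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\st}[2]{(#1\,|\,#2)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{From chord diagrams to the top cohomology of $\M_{g,n}$ via shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $n\geq 1$ the rational cohomology of $\M_{g,n}$ vanishes in its virtual cohomological dimension $4g-4+n$ once $g$ is large. This was predicted by Brendle, Broaddus and Putman, and was known for $n\leq 2$. The same holds with boundary components and with coefficients in any fixed symplectic local system. In particular $H^{4g-5}(\M_g;\V_\lambda)=0$ for $g\gg|\lambda|$.

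The proof encodes a class by one polynomial in $2g$ variables, its value on a chain of chords. We show that this polynomial satisfies two interlocking families of shuffle relations and one alternating relation, and that these have no nonzero solution of bounded degree in large genus.
\end{abstract}

\section{Introduction}

\subsection{Context}
Let $\M_{g,n}$ be the moduli space of smooth curves of genus $g\geq1$ with $n\geq 1$ marked points. Our starting point is a pair of vanishing statements which lie one degree apart.

The first is a theorem of Harer \cite{Harer}. The virtual cohomological dimension of $\M_{g,n}$ is $4g-4+n$, so by Poincar\'e duality
\begin{equation}\label{first}
H^j_c(\M_{g,n})=0\quad\text{ for } j<2g-2+n.
\end{equation}
The second asks for one more degree:
\begin{equation}\label{second}
H_c^{2g-2+n}(\M_{g,n})=0,\quad\text{ equivalently }\quad H^{4g-4+n}(\M_{g,n})=0.
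\end{equation}

Equation \ref{second} holds for $n=1$, as does $H^{4g-5}(\M_g)=0$ for $g\geq2$. This was proved by Church, Farb and Putman \cite{CFP} and by Morita, Sakasai and Suzuki \cite{MSS}, and is also credited to unpublished work of Harer. The case $n=2$ is due to Wong \cite{Wong}. On the other hand, Equation \ref{second} fails in genus $1$ for all $n\geq3$ \cite{CGP2}. In genus $2$, Carter and Ward \cite{CW} decompose the weight $11$ graph complex of \cite{PW} by means of $\mathbf{FA}$-modules and find that $\mathsf{gr}_{11}H_c^{n+2}(\M_{2,n})\neq0$ exactly when $n\geq 13$.

In these counterexamples $n$ is large compared to $g$. Brendle, Broaddus and Putman \cite{BBP} predicted that vanishing returns in the opposite regime, and reported some cases in unpublished work. Write $\PMod_{g,n}^b$ for the pure mapping class group of a genus $g$ surface with $n$ punctures and $b$ boundary components. For $n+b\geq1$ its virtual cohomological dimension is $4g-4+n+2b$. We prove their prediction:

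\begin{theorem}\label{thm1}
Fix $n,b\geq0$ with $n+b\geq1$. For all sufficiently large $g$,
$$H^{4g-4+n+2b}(\PMod_{g,n}^b;\Q)=0.$$
In particular, for each $n\geq1$ there are only finitely many $g$ with $H^{4g-4+n}(\M_{g,n})\neq0$.
\end{theorem}

\subsection{Symplectic local systems}
Let $\V$ be the local system whose fiber is the first cohomology $H$ of the closed curve. For a partition $\lambda$, let $\V_\lambda\subset \V^{\otimes|\lambda|}$ be the associated irreducible symplectic local system. Theorem \ref{thm1} is the case $k=0$ of the second statement below.

\begin{theorem}\label{thm2}
For every $k\geq0$ there is an integer $g_0(k)$ with the following properties.
\begin{enumerate}
\item $H^{4g-5}(\M_g;\V_\lambda)=0$ whenever $g\geq g_0(|\lambda|)$.
\item $H^{4g-4+n+2b}(\PMod^b_{g,n};H^{\otimes k})=0$ whenever $n+b\geq1$ and $g\geq g_0(k+n+b-1)$.
\end{enumerate}
For $k\leq 2$ one may take $g_0(k)=5$.
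\end{theorem}

Statement (1) is the analog for mapping class groups of the theorem of Church and Putman \cite{CP} that $H^{\binom n2}(SL_n(\mathbb Z);V_\lambda)=0$ for $n$ large compared to $\lambda$. The last sentence gives, for example, $H^{4g-1}(\M_{g,3})=0$ for all $g\geq5$.

To prove the theorem we attach to each class in $H_c^{2g-1}(\M_{g,1};\V^{\otimes k})$ a polynomial $F(p_1,\dots,p_{2g})$ of degree $k$ which determines it. We find three families of linear relations satisfied by $F$ (Proposition \ref{relations}). When $g\gg k$, every monomial of $F$ omits long runs of consecutive variables. We attach a lattice walk to the parities of the endpoints of these runs, and use the relations to cancel a monomial whose walk is extremal.

\subsection{Application to $H^\ast(\overline{\M}_{g,n})$}
Calculations of $\mathsf{gr}_wH_c^\ast(\M_{g,n})$ by graph complexes proceed one weight at a time, and require knowledge of $H^w(\overline\M_{h,m})$ for all $h$ and $m$ which can appear at a vertex. Theorem \ref{thm1} treats all weights at once. In the other direction, it adds one degree to the range of the inductive method of Arbarello and Cornalba \cite{AC}:

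\begin{corollary}\label{cor1}
Let $n\geq1$ and $g\geq g_0(n-1)$. The restriction $H^j(\overline\M_{g,n})\to H^j(\partial\M_{g,n})$ is an isomorphism for $j<2g-2+n$ and is injective for $j=2g-2+n$.
\end{corollary}

\subsection{Connections and Future Directions}
The reduction of an arbitrary chord diagram to a single standard one goes back to Broaddus \cite{Broaddus}, and underlies both \cite{CFP} and \cite{MSS}. We need a form of it which keeps track of coefficients. The elementary move in our version is the formula for the double bracket of Van den Bergh \cite{VdB} on a free algebra. The two shuffle relations are close relatives of the linearized double shuffle equations for multiple zeta values \cite{IKZ} and of \'Ecalle's bialternality \cite{Ecalle}. We use no results from these last three papers.

There are two natural limits to Theorem \ref{thm2}. It cannot be extended one degree lower, since $H^{4g-6}(\M_g)$ grows at least exponentially \cite{CGP}. Nor can it be extended to representations with finite image, since level subgroups have large cohomology in the top degree \cite{FP,BBP}.

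Our argument does not give a useful estimate of $g_0(k)$ for $k\geq3$. It would be interesting to know whether $g_0(k)$ can be taken linear in $k$, and whether the relations of Proposition \ref{relations} already imply this.

\tableofcontents

{\bf Notation:} Cohomology has rational coefficients unless a local system is displayed, and moduli spaces are regarded as orbifolds. We assume $g\geq2$ from now on and set $N:=2g+1$. Functions on a set are extended linearly to its span.

\section{Ribbon graphs, chord diagrams and chains}

In this section we describe $H_c^{2g-1}(\M_{g,1};\V^{\otimes k})$ in terms of ribbon graphs. We then show that a class is determined by one polynomial, and find relations which this polynomial must satisfy.

\subsection{Recollection of ribbon graphs}
A ribbon graph is a connected graph with a cyclic order on the flags at each vertex. We write $\bar x$ for the flag which forms an edge with $x$. Let $\mathsf{Rib}_g$ be the collection of ribbon graphs with all valences at least $3$ whose thickening has genus $g$ and one boundary component. Such a graph with $v$ vertices has $2g-1+v$ edges.

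We use the following theorem of Harer, Mumford, Penner and Strebel; see \cite{Harer,Kont}. The orbifold $\M_{g,1}\times\mathbb R_{>0}$ is a union of open cells $\mathbb R_{>0}^{E(\Gamma)}/Aut(\Gamma)$, one for each isomorphism class in $\mathsf{Rib}_g$. Faces of a cell are obtained by contracting non-loop edges. Over the cell of $\Gamma$, the punctured curve deformation retracts to $\Gamma$.

Fix a finite dimensional $\Q$-vector space $A$. A \emph{flow} on $\Gamma$ is a function $p$ from the flags to $A$ which satisfies $p(\bar x)=-p(x)$ and sums to zero at each vertex. The space of flows is $H_1(\Gamma)\otimes A$, and restriction identifies flows on $\Gamma$ with flows on $\Gamma/e$.

\begin{definition}
A \emph{cocycle} of degree $k$ is a $\Q$-valued function $W(\Gamma,o,p)$ of a one-vertex graph $\Gamma\in\mathsf{Rib}_g$, an order $o$ of its edges and a flow $p$. We require it to be invariant under isomorphisms, alternating in $o$, and a homogeneous polynomial of degree $k$ in $p$. We also require
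\begin{equation}\label{cut}
\sum_{e_i\text{ not a loop}}(-1)^i\,W(\Gamma/e_i,\,o\setminus e_i,\,p)=0
\end{equation}
for each two-vertex graph $\Gamma\in\mathsf{Rib}_g$, order $o=(e_0,\dots,e_{2g})$ and flow $p$.
\end{definition}

\begin{lemma}\label{cells}
The space of cocycles of degree $k$ is $H_c^{2g-1}(\M_{g,1};\Sym^k(\V\otimes A^\ast))$.
\end{lemma}
\begin{proof}
The fiber of this local system at $\Gamma$ is the space of degree $k$ polynomials on flows. The compactly supported cohomology of $\M_{g,1}\times\mathbb R_{>0}$ is computed by cellular cochains. The smallest cells have dimension $2g$ and correspond to one-vertex graphs, and the left side of Equation \ref{cut} is the coboundary of a cochain on them. The factor $\mathbb R_{>0}$ accounts for the shift in degree.
\end{proof}

We extend a cocycle by zero to one-vertex ribbon graphs with $2g$ edges and several boundary components. Equation \ref{cut} then holds for every two-vertex ribbon graph with $N$ edges whose valences are at least $2$. Indeed, contraction preserves the number of boundary components, and if a vertex is bivalent the sum has two terms, which cancel.

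We record a vertex by listing its flags as a word, read cyclically. Thus a one-vertex graph is a chord diagram. If two vertices have words $X_1xX_2$ and $Y_1\bar xY_2$, contracting the edge $\{x,\bar x\}$ gives the word $Y_1X_2X_1Y_2$. For a word $X$ we let $p(X)$ be the sum of $p$ over its letters.

\subsection{Reduction to chains}
Define words $K_1=c_1$ and $K_{j+1}=K_j\,c_{j+1}\,\bar c_j$. The \emph{chain} is the one-vertex graph
$$K_{2g}\,\bar c_{2g}=c_1\,c_2\,\bar c_1\,c_3\,\bar c_2\cdots c_{2g}\,\bar c_{2g-1}\,\bar c_{2g}.$$
Given a cocycle $W$, let $F(p_1,\dots,p_{2g})$ be its value on the chain, with edges ordered by index and with $p(c_j)=p_j$. This is a polynomial of degree $k$ on $A^{2g}$.

\begin{definition}
A \emph{state} is a pair of possibly empty words $\st XY$, which together contain both flags of each edge in some ordered set exactly once, along with a function $p$ on the flags satisfying $p(\bar x)=-p(x)$. A \emph{move} along an edge with one flag in each word is the replacement
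$$\st{X_1xX_2}{Y_1\bar xY_2}\longrightarrow\st{Y_1X_2}{X_1Y_2}.$$
A \emph{history} $\eta$ is a sequence of moves ending at $\st\emptyset\emptyset$. Its \emph{sign} is the sign of the order in which it uses the edges. Its \emph{output} $\mathrm{out}(\eta)$ lists the value of $p$ on the first word just before each move.
\end{definition}

\begin{lemma}\label{reduce}
If $\st XY$ is a state with $2g$ edges and both words are non-empty, then
$$W(XY)=\sum_\eta\sgn(\eta)\,F(\mathrm{out}(\eta)),$$
summed over its histories. In particular $F$ determines $W$.
\end{lemma}
\begin{proof}
Let $PXQ$ be a one-vertex graph in which $X$ and $PQ$ are non-empty and no edge joins $X$ to $P$. Apply Equation \ref{cut} to the graph with vertices $PcQ$ and $X\bar c$, where $p(c)=p(X)$. Contracting $c$ returns $PXQ$, so
\begin{equation}\label{slide}
W(PXQ)=\sum W(P\,c\,Q_1X_2\,\bar c\,X_1Q_2).
\end{equation}
The sum is over all ways to write $X=X_1xX_2$ and $Q=Q_1\bar xQ_2$, and $c$ takes the place of $x$ in the order of the edges.

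With $P=\emptyset$ and $Q=Y$, this expresses $W(XY)$ as the sum of $W(K_1X'\bar c_1Y')$ over moves $\st XY\to\st{X'}{Y'}$, with $p(c_1)=p(X)$.

Now consider a word $K_jX\bar c_jY$ with $1\leq j<2g$. If $X$ is non-empty, take $P=K_j$ and $Q=\bar c_jY$. Equation \ref{slide} gives
$$W(K_jX\bar c_jY)=\sum_{\st XY\to\st{X'}{Y'}}W(K_{j+1}X'\bar c_{j+1}Y'),\qquad p(c_{j+1})=p(X).$$
This formula remains true if $X$ is empty. In that case no edge joins $K_j\bar c_j$ to the non-empty word $Y$, so Equation \ref{slide} applied to the interval $K_j\bar c_j$ shows that the left side is zero.

After $2g$ steps we reach the chain, with $c_j$ in the place of the $j^{th}$ edge used by the history.
\end{proof}

From here on we add two dummy variables, writing $F(p_0,\dots,p_N):=F(p_1,\dots,p_{2g})$ for sequences with $p_0=p_N=0$.

\begin{lemma}\label{source}
Let $\st XY$ be a state with $N$ edges and $p(X)=0$. Suppose both words have at least two letters, and that every move from $\st XY$ leaves both words non-empty. Then $\sum_\eta\sgn(\eta)F(\mathrm{out}(\eta),0)=0$.
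\end{lemma}
\begin{proof}
If no move is possible there is nothing to prove. Otherwise apply Equation \ref{cut} to the graph with vertices $X$ and $Y$. Its terms are $\pm W(X'Y')$, one for each move $\st XY\to\st{X'}{Y'}$. Expand each of them by Lemma \ref{reduce}.
\end{proof}

\subsection{Three families of relations}
Consider a sequence $(p_0,\dots,p_\ell)$ in $A$ with $p_0=p_\ell=0$. To \emph{insert} $q_1,\dots,q_e$ at position $j$ is to replace the entry $p_j$ by
$$p_j,\,q_1,\,p_j,\,q_2,\,\dots,\,p_j,\,q_e,\,p_j.$$

\begin{proposition}\label{relations}
Let $F$ be the polynomial of a cocycle, and let $p_0=p_\ell=0$.
\begin{enumerate}
\item If $\ell=N-1$, then $\sum_{j=0}^\ell(-1)^jF(p_0,\dots,p_j,p_j,\dots,p_\ell)=0$.
\item If $\ell=N-2d\geq2$ with $d\geq1$, and $q_1,\dots,q_d\in A$, then the sum of $F$ over all ways to insert $q_1,\dots,q_d$, in this order, at even positions is zero.
\item The same holds for odd positions.
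\end{enumerate}
In (2) and (3) several consecutive $q_i$ may be inserted at the same position.
\end{proposition}
\begin{proof}
Take edges $a_0,\dots,a_{\ell-1}$ with $p(a_j)=p_j$. Define $U_j=a_j$ for $j<\ell$, and
$$V_{\ell-1}=\bar a_{\ell-1},\qquad V_j=a_{j+1}\bar a_jV_{j+1}\ \ (j<\ell-1),\qquad U_\ell=V_\ell=\emptyset.$$
Then $p(U_j)=p_j=-p(V_j)$. The only edge joining $U_j$ to $V_j$ is $a_j$, and the move along it is
$$\st{X_1U_jX_2}{Y_1V_jY_2}\longrightarrow\st{Y_1U_{j+1}X_2}{X_1V_{j+1}Y_2}.$$

For (1), add an edge $z$ with $p(z)=0$ and apply Lemma \ref{source} to $\st{zU_0}{\bar zV_0}$. From $\st{zU_j}{\bar zV_j}$ the move along $a_j$ leads to $\st{\bar zU_{j+1}}{zV_{j+1}}$, which has the same form, and the move along $z$ leads to $\st{U_j}{V_j}$. So there is one history for each $0\leq j\leq \ell$, namely the one which uses $z$ after $a_0,\dots,a_{j-1}$. It has sign $(-1)^j$, and its output repeats $p_j$.

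For (2) and (3), form words $U'_i,V'_i$ in the same way from new edges $a'_i$ and the sequence $(0,q_1,0,q_2,\dots,0,q_d,0)$. Consider states of three kinds:
$$\begin{array}{llll}
\mathrm{I}: & \st{U_jU'_i}{V'_iV_j} & i\text{ even}, & p(\text{first word})=p_j,\\
\mathrm{II}: & \st{V'_iU_jU'_i}{V_j} & i\text{ even}, & p(\text{first word})=p_j,\\
\mathrm{III}: & \st{U'_i}{U_jV'_iV_j} & i\text{ odd}, & p(\text{first word})=q_{(i+1)/2}.
\end{array}$$
From I, the move along $a_j$ leads to II and the move along $a'_i$ leads to III. From II the only possible move is along $a_j$, and from III the only possible move is along $a_i'$. Both lead back to I.

Start at $i=j=0$ in state I for (2), and in state II for (3). The hypotheses of Lemma \ref{source} hold since $\ell\geq2$. State I then occurs exactly at the even, respectively odd, values of $j$. Each excursion from I to III and back inserts the next $q$ at position $j$. The histories therefore correspond to the terms in the statement. They all have the same sign, because the primed edges are used in consecutive pairs.
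\end{proof}

\section{Marked words}

The aim of this section is to turn Proposition \ref{relations} into a statement about the monomials of $F$ which involve the largest number of variables. We then derive two consequences which will be used in the main argument.

\subsection{Admissible functions}
Fix a finite alphabet of \emph{marks} and a further symbol $\theta$. A \emph{marked word} is a string of these symbols which begins and ends with $\theta$ and has no two marks adjacent. Its \emph{length} is the number of $\theta$'s. Its \emph{gaps} are the maximal runs of $\theta$'s.

A \emph{slot} is a place between two consecutive symbols, or one of the two ends of the word. Its \emph{sign} is $+$ or $-$ according as the number of $\theta$'s to its left is even or odd. The sign of a mark is the common sign of the two slots next to it. Each slot belongs to one gap, and a gap of length $j$ has $j+1$ slots.

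A \emph{handle} is one of the strings $t:=\theta\theta$ or $\hat\nu:=\theta\nu\theta$, for $\nu$ a mark. Inserting a handle in a slot does not change the sign of any old mark. If $\hat\nu$ is inserted in a slot of sign $s$, then $\nu$ has sign $-s$.

We use the following operators on the span of marked words.
\begin{itemize}
\item For a non-empty sequence of handles $v$ and a sign $s$, let $S_v^sw$ be the sum over all ways to insert the handles of $v$, in order, in slots of $w$ of sign $s$. Several handles may share a slot.
\item For a gap $\gamma$, let $\epsilon(\gamma)\in\{0,\pm1\}$ be the sum of the signs of its slots. It is $0$ if $\gamma$ has odd length, and otherwise is the common sign of its first and last slots. For $c\geq1$ let
$$R_cw=\sum_\gamma\epsilon(\gamma)\cdot(w\text{ with $\gamma$ lengthened by }c).$$
\end{itemize}

\begin{definition}
A $\Q$-valued function $f$ on the marked words of length $N$ with exactly $m$ marks is \emph{admissible} if $f(R_1w)=0$ and $f(S_v^\pm w)=0$ whenever these expressions are defined and $w$ has length at least $2$.
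\end{definition}

\begin{lemma}\label{top}
If there is a nonzero cocycle of degree $k$, then there is a nonzero admissible function of length $N$ with $m\leq k$ marks, on an alphabet depending only on $A$ and $k$.
\end{lemma}
\begin{proof}
Choose coordinates on $A$, and take as marks the non-constant monomials on $A$ of degree at most $k$. By Lemma \ref{reduce} the polynomial $F$ is nonzero. Let $m\leq k$ be the largest number of the vector variables $p_j$ involved in one monomial of $F$. Given a word whose marks $\nu_1,\dots,\nu_m$ follow $j_1<\dots<j_m$ letters $\theta$, let $f$ be the coefficient of $\nu_1(p_{j_1})\cdots\nu_m(p_{j_m})$ in $F$. Then $f\neq0$.

In a relation from Proposition \ref{relations}, extract the coefficient of a monomial involving exactly $m$ of the variables $p_j$ and $q_i$. Each term of the relation substitutes $p_j$ into one or more arguments of $F$. By maximality of $m$, a monomial of $F$ can contribute only if it uses exactly one of these copies for each variable involved. So a mark at position $j$ goes entirely to one copy of $p_j$. Choosing the copy amounts to distributing the inserted material between the two slots next to that mark. Relation (1) thus becomes $f(R_1w)=0$. Relations (2) and (3) become $f(S_v^\pm w)=0$, where the $i^{th}$ handle of $v$ is $t$ if $q_i$ is not involved, and is $\hat\nu$ if $q_i$ appears through the monomial $\nu$.
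\end{proof}

\subsection{Two consequences of admissibility}

\begin{lemma}\label{power}
If $f$ is admissible then $f(R_cw)=0$ for every $c\geq1$.
\end{lemma}
\begin{proof}
The case $c=1$ is part of the definition, and $R_2=S_t^+-S_t^-$. The operator $L=S_t^++S_t^-$ lengthens a gap of length $j$ by $2$ with coefficient $j+1$. It changes no signs, and its coefficients do not depend on signs. So in $LR_c-R_cL$ the terms which act on two different gaps cancel. On a single gap $\gamma$ of length $j$ the coefficient is $\epsilon(\gamma)\big((j+c+1)-(j+1)\big)$. Hence $LR_c-R_cL=cR_{c+2}$, and the claim follows by induction.
\end{proof}

The second consequence lets us insert handles on one side of a given mark, up to terms in which a new mark lands on the other side.

\begin{lemma}\label{oneside}
Let $\mu$ be a mark of sign $s$ in a marked word $w'$, and let $v$ be a sequence of handles, at least one of them marked. Let $S_v^{>\mu}w'$ be the part of $S_v^sw'$ in which all handles are inserted to the right of $\mu$. If $f$ is admissible, then $f(S_v^{>\mu}w')$ is a linear combination of values $f(u)$, where $u$ is obtained from $w'$ by inserting the handles of $v$, in some order, in slots of sign $s$, with at least one marked handle to the left of $\mu$.
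\end{lemma}
\begin{proof}
Write $v=t^av'$, where $v'$ begins with a marked handle. Let $T_c$ be the sum over all ways to insert $t^c$ in the slots of sign $s$ to the left of $\mu$, with $T_0$ the identity. These are shuffle operators, so $T_eT_c=\binom{c+e}{c}T_{c+e}$. By admissibility, $f$ vanishes on
$$\sum_{c=0}^a(-1)^c\,S^s_{t^{a-c}v'}\,T_c\,w'.$$
The terms of this sum with no marked handle to the left of $\mu$ add up to
$$\sum_{c+e\leq a}(-1)^c\,T_eT_c\,S^{>\mu}_{t^{a-c-e}v'}\,w'=S^{>\mu}_vw',$$
since $\sum_c(-1)^c\binom{i}{c}=0$ for $i>0$. The remaining terms have the stated form.
\end{proof}

\begin{example}\label{small}
We show that an admissible function $f$ with $m\leq2$ marks is zero when $g\geq5$. We denote a word by its list of gap lengths.

If $m=0$, the only word is $R_1\theta^{2g}$.

If $m=1$, a word has exactly one even gap. If this gap has length at least $4$, the word is $\pm R_2$ of a shorter word. The other two words are then handled by $R_1(2,N-3)=(3,N-3)+(2,N-2)$ and its mirror image.

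Let $m=2$. A word with three odd gaps is $\pm R_1$ of a shorter word, so $f$ vanishes on it. A word with parities (even, odd, even) has the form $\theta^{j_0}\mu\,t^a\hat\nu\,\theta^{j_2-1}$. Apply Lemma \ref{oneside} to $w'=\theta^{j_0}\mu\,\theta^{j_2-1}$ and $v=t^a\hat\nu$. The words $u$ have three odd gaps, and the other terms of $S_v^{>\mu}w'$ have a longer middle gap. So $f$ vanishes on these words too, by descending induction on $a$.

In the remaining words the middle gap is even. Let $y_0,y_1,y_2$ lengthen the three gaps by $2$. For a polynomial $\phi$ of degree $g-3$ in these operators, $R_1$ gives $f(\phi\cdot(2,2,3))=-f(\phi\cdot(3,2,2))$. By $R_2$ and $R_4$ this functional of $\phi$ vanishes on multiples of $y_0+y_1$, $y_0^2+y_1^2$ and $y_1+y_2$. These generate an ideal containing all monomials of degree at least $2$, so the functional is zero. The first two generators dispose of the words $y_0^ay_1^{a'}\cdot(2,2,1)$, where $a+a'=g-2$, and their mirror images are treated in the same way.
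\end{example}

\section{Vanishing in large genus}

\subsection{Main Theorem}
We now prove the combinatorial result which implies the theorems of the introduction.

\begin{theorem}\label{main}
Fix the alphabet and the number of marks $m$. If $N$ is sufficiently large, every admissible function of length $N$ is zero.
\end{theorem}

Call a word with $m$ marks \emph{null} if every admissible function of its length vanishes on it. The proof has four steps:
\begin{enumerate}
\item Separate the gaps into long and short, and sort the words with the largest possible number of long gaps into finitely many types.
\item Show that a type is null unless the signs at the ends of its long gaps sum to zero.
\item Assuming some type is not null, choose one for which the walk formed by these signs is extremal.
\item Exhibit a relation in which every term is null except a word of the chosen type.
\end{enumerate}

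\subsubsection{Long gaps and types}
Suppose the theorem is false. Then there are non-null words with arbitrarily long gaps. Let $r\geq1$ be the largest integer such that, for every bound, some non-null word has $r$ gaps longer than that bound. By maximality there is a $B$ such that
\begin{equation}\label{B}
\text{every word with $r+1$ gaps longer than $B$ is null.}
\end{equation}
Call a gap \emph{long} if it is longer than $B$, and \emph{short} otherwise.

A word with exactly $r$ long gaps has the form
$$C_0\,\theta^{j_1}\,C_1\,\theta^{j_2}\cdots C_{r-1}\,\theta^{j_r}\,C_r,\qquad j_i>B.$$
We call the $C_i$ its \emph{clusters}. The \emph{interior} clusters $C_1,\dots,C_{r-1}$ begin and end with a mark. The clusters $C_0$ and $C_r$ may be empty. The \emph{type} of the word consists of its clusters and the parities of the $j_i$. There are finitely many types.

A statement holds for \emph{large} words if it holds once all $r$ long gaps are sufficiently long. A type is \emph{null} if its large words are null. By the choice of $r$, some type is not null. Since there are finitely many types, one threshold serves for all the null ones.

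Let $\alpha_i,\beta_i\in\{\pm1\}$ be the signs of the first and last slots of the $i^{th}$ long gap. We call these the \emph{end signs}; they depend only on the type. The $i^{th}$ long gap has $\epsilon_i=(\alpha_i+\beta_i)/2$. The first and last marks of an interior cluster $C_i$ have signs $\beta_i$ and $\alpha_{i+1}$. We call $C_i$ \emph{pure} if these agree and \emph{mixed} otherwise. This depends only on the parity of the length of $C_i$.

\subsubsection{Balanced types}
Call a type \emph{balanced} if its end signs sum to zero.

\begin{lemma}\label{balance}
A type which is not balanced is null.
\end{lemma}
\begin{proof}
Let $y_i$ lengthen the $i^{th}$ long gap by $2$. This preserves the type. Let $w$ be a word of the given type and let $a>B$. In $R_{2a}w$, the terms which lengthen a short gap are null by Equation \ref{B}. So by Lemma \ref{power} every admissible function vanishes on $\pi_aw$, where $\pi_a=\sum_i\epsilon_iy_i^a$.

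Suppose the polynomials $\pi_a$, for $a>B$, have a common zero in $(\mathbb C^\times)^r$. By the Vandermonde determinant, the sum of the $\epsilon_i$ over each maximal set of equal coordinates is zero. Then $\sum_i\epsilon_i=0$, contrary to hypothesis. So there is no such zero. By the Nullstellensatz, the ideal generated by the $\pi_a$ in $\Q[y_1,\dots,y_r]$ contains $(y_1\cdots y_r)^M$ for some $M$. Hence $(y_1\cdots y_r)^Mw$ is null for every $w$ of this type, and every large word of the type has this form.
\end{proof}

\subsubsection{Choosing an extremal type}
Define the \emph{height} of the $i^{th}$ long gap by
$$h_i=\alpha_1+\beta_1+\dots+\alpha_{i-1}+\beta_{i-1}+\alpha_i.$$
Each $h_i$ is odd. The difference $h_{i+1}-h_i=\beta_i+\alpha_{i+1}$ is $\pm2$ if $C_i$ is pure and $0$ if it is mixed. Let $h=\max_i|h_i|\geq1$. A \emph{plateau} is a maximal interval $[i_0,i_1]$ of indices on which the height is constant and equal to $\pm h$.

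Among all pairs consisting of a non-null type and one of its plateaus, choose one by imposing the following conditions in order:
\begin{enumerate}
\item[(E1)] the number of pure interior clusters is maximal;
\item[(E2)] $h$ is maximal;
\item[(E3)] the length of the plateau is minimal;
\item[(E4)] the number of consecutive gaps of odd length with which the plateau begins is maximal.
\end{enumerate}
We take the height of the plateau to be $+h$. In the other case, exchange the two signs in all that follows.

We claim that
\begin{equation}\label{ends}
\alpha_{i_0}=+,\qquad\beta_{i_1}=-,\qquad\alpha_{i+1}=-\beta_i\ \text{ for } i_0\leq i<i_1.
\end{equation}
If $i_0>1$, the first equality holds because $h_{i_0}>h_{i_0-1}$, and if $i_0=1$ it holds because $\alpha_1=h_1>0$. If $i_1<r$, the second holds because $h_{i_1+1}<h_{i_1}$. If $i_1=r$ it holds because the type is balanced, so that $\beta_r=-h_r$. The third says that the height is constant.

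Suppose the plateau contains a gap of even length, and let $i$ be the first. By Equation \ref{ends} the earlier gaps of the plateau have end signs $(+,-)$, so $\alpha_i=\beta_i=+$. It follows that $i<i_1$ and $\alpha_{i+1}=-$. Thus $C_i$ is an interior cluster whose first mark is positive and whose last mark is negative. Let $\mu$ be its last positive mark and let $\nu_1,\dots,\nu_\rho$ be the marks of $C_i$ after $\mu$. In this case we refine our choice, subject to (E1)--(E4), by two more conditions:
\begin{enumerate}
\item[(E5)] $\rho$ is minimal;
\item[(E6)] the number of $\theta$'s between $\mu$ and $\nu_\rho$ is maximal.
\end{enumerate}

\subsubsection{Finishing the proof}
Let $w$ be a large word of the chosen type. We show that $w$ is null. This contradicts the choice of the type, and so proves Theorem \ref{main}.

\medskip
{\bf Case 1:} \emph{Every gap of the plateau has odd length.} Fix an odd $c>B$, and let $w'$ be obtained from $w$ by shortening the long gap $i_0$ by $c$. This gap has even length in $w'$, so $w$ occurs in $R_cw'$ with coefficient $1$. By Lemma \ref{power} it suffices to show that the other terms are null.

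The terms which lengthen a short gap are null by Equation \ref{B}. The other gaps of the plateau have odd length and contribute nothing. So consider the word $u$ obtained by lengthening a long gap $j\notin[i_0,i_1]$.

The word $u$ has the same clusters as $w$, hence the same number of pure ones. Its end signs are those of $w$, except that the signs lying between the middles of the gaps $i_0$ and $j$ are reversed. These signs sum to $\pm(h_j-h)$ in $w$. If $h_j\neq h$, then $u$ is not balanced, and so is null by Lemma \ref{balance}. If $h_j=h$, then by maximality of the interval $[i_0,i_1]$ some index $e$ between $i_0$ and $j$ has $h_e<h$. The height of this gap in $u$ is $2h-h_e>h$, so $u$ is null by (E2).

\medskip
{\bf Case 2:} \emph{The plateau contains a gap of even length.} Let $i$, $\mu$ and $\nu_1,\dots,\nu_\rho$ be as above. Since $\mu$ is positive and the $\nu$'s are negative, we may write
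$$w=\Lambda\,v\,\Lambda',\qquad v=t^{a_0}\,\hat\nu_1\,t^{a_1}\,\hat\nu_2\cdots t^{a_{\rho-1}}\,\hat\nu_\rho,$$
where $\Lambda$ ends with $\mu$ and $\Lambda'$ begins with all but one letter of the long gap $i+1$. Put $w'=\Lambda\Lambda'$. Its end signs are those of $w$, except that $\alpha_{i+1}=+$. In particular they sum to $2$, and the $i^{th}$ cluster of $w'$ is pure and ends with $\mu$.

\medskip
\emph{Claim.} Let $u$ be a non-null word obtained from $w'$ by inserting the handles of $v$, in any order, in positive slots. Then $u$ has the same end signs as $w$, and all $\rho$ new marks lie in its $i^{th}$ cluster, to the right of $\mu$.

\medskip
To prove this, note that the new marks cut each long gap of $w'$ into at most $\rho+1$ pieces. As $w$ is large, one piece of each is very long. By Equation \ref{B}, these pieces are the only long gaps of $u$. So $u$ is a large word, its clusters correspond to those of $w'$, and its type is not null.

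The new marks are negative. Hence each end sign of $u$ either equals the corresponding sign of $w'$, or has changed from $+$ to $-$. By Lemma \ref{balance}, exactly one has changed. We consider the cluster $C_j$ next to which this happens.

Suppose first that $j\neq i$, so that the $i^{th}$ cluster is pure in $u$.
\begin{itemize}
\item If $j\in\{0,r\}$, or if $C_j$ is mixed in $w$, then $u$ has more pure interior clusters than $w$. This contradicts (E1).
\item If $C_j$ is pure in $w$ and $j>i$, then $u$ and $w$ have equally many pure interior clusters. The gap $i+1$ has height $h+2$ in $u$, which contradicts (E2).
\item If $C_j$ is pure in $w$ and $j<i$, the numbers of pure interior clusters again agree. In $u$ the heights of the gaps $j+1,\dots,i$ are lower by $2$ than in $w$, and the other heights are unchanged. So either the maximal absolute height of $u$ exceeds $h$, or $[i+1,i_1]$ is a plateau of $u$ shorter than $[i_0,i_1]$. This contradicts (E2) or (E3).
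\end{itemize}
Thus $j=i$, and the sign which changed is $\beta_i$ or $\alpha_{i+1}$. In either case the $i^{th}$ cluster of $u$ is mixed, and $u$ has the same heights and the same number of pure clusters as $w$.

If $\beta_i$ changed, then the gaps $i_0,\dots,i$ all have odd length in $u$, which contradicts (E4). So $\alpha_{i+1}$ changed, and $u$ has the same end signs as $w$. The last positive mark of its $i^{th}$ cluster is $\mu$, and the marks after $\mu$ in this cluster are new. By (E5) there are at least $\rho$ of them. This proves the claim.

\medskip
Now let $f$ be admissible. By the claim, all the words $u$ in Lemma \ref{oneside} are null, so $f(S_v^{>\mu}w')=0$. One term of $S_v^{>\mu}w'$ places all of $v$ in the slot just after $\mu$, and this term is $w$. Every other term has some letters of $\Lambda'$ between $\mu$ and $\nu_\rho$. If such a term were not null, then by the claim it would tie with $w$ in (E1)--(E5). But it has more $\theta$'s than $w$ between $\mu$ and $\nu_\rho$, which contradicts (E6). Therefore $f(w)=0$. \qed

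\subsection{Vanishing of the top cohomology of $\M_{g,n}$}
It remains to deduce the results stated in the introduction.

\subsubsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
Take $A=\Q^k$. Then $\V^{\otimes k}$ is the multilinear summand of $\Sym^k(\V\otimes A^\ast)$. By Lemma \ref{cells}, Lemma \ref{top} and Theorem \ref{main}, the group $H_c^{2g-1}(\M_{g,1};\V^{\otimes k})$ vanishes for all large $g$. The orbifold $\M_{g,1}$ has real dimension $6g-4$ and $\V$ is self-dual. So by Poincar\'e duality there is an integer $g_0(k)\geq2$, which we take to be non-decreasing in $k$, such that
\begin{equation}\label{base}
H^{4g-3}(\PMod_{g,1};H^{\otimes j})=0\quad\text{ for all } j\leq k\text{ and } g\geq g_0(k).
\end{equation}
By Example \ref{small} we may take $g_0(k)=5$ for $k\leq2$.

By \cite{Harer}, the cohomology of $\M_g$ with coefficients in any rational local system vanishes above degree $4g-5$. The Leray spectral sequence of the universal curve therefore identifies the group in Equation \ref{base} with $H^{4g-5}(\M_g;\V^{\otimes j})$. Since $\V_\lambda$ is a summand of $\V^{\otimes|\lambda|}$, this proves statement (1) of Theorem \ref{thm2}.

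We prove statement (2) for $b=0$ by induction on $n$. The case $n=1$ is Equation \ref{base}. For $n\geq2$, the Birman exact sequence
$$1\longrightarrow\pi\longrightarrow\PMod_{g,n}\longrightarrow\PMod_{g,n-1}\longrightarrow1$$
has as kernel the free group $\pi$ of a surface with $n-1$ punctures, and $\pi$ acts trivially on $H$. The quotient has virtual cohomological dimension $4g-5+n$. Hence the Hochschild--Serre spectral sequence gives
$$H^{4g-4+n}(\PMod_{g,n};H^{\otimes k})\cong H^{4g-5+n}(\PMod_{g,n-1};H^{\otimes k}\otimes H^1(\pi)).$$
The module $H^1(\pi)$ is an extension of the trivial module $\Q^{n-2}$ by $H$. So the right side vanishes as soon as it vanishes for the coefficients $H^{\otimes k}$ and $H^{\otimes(k+1)}$. By induction this is the case for $g\geq g_0(k+n-1)$.

Finally, $\PMod_{g,n}^b$ is a central extension of $\PMod_{g,n+b}$ by the group $\mathbb Z^b$ of boundary twists, which acts trivially on $H$. The same spectral sequence gives
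$$H^{4g-4+n+2b}(\PMod_{g,n}^b;H^{\otimes k})\cong H^{4g-4+n+b}(\PMod_{g,n+b};H^{\otimes k}).$$
This completes the proof of Theorem \ref{thm2}, and hence of Theorem \ref{thm1}. \qed

\subsubsection{Proof of Corollary \ref{cor1}}
By Equation \ref{first} and Theorem \ref{thm2}, we have $H_c^j(\M_{g,n})=0$ for all $j\leq 2g-2+n$. The result follows from the exact sequence
$$H_c^j(\M_{g,n})\longrightarrow H^j(\overline\M_{g,n})\longrightarrow H^j(\partial\M_{g,n})\longrightarrow H_c^{j+1}(\M_{g,n}).$$
\qed

\begin{thebibliography}{99}

\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998), 97--127.

\bibitem{BBP} T.~Brendle, N.~Broaddus and A.~Putman, \emph{The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary}, arXiv:2003.10913.

\bibitem{Broaddus} N.~Broaddus, \emph{Homology of the curve complex and the Steinberg module of the mapping class group}, Duke Math. J. 161 (2012), 1943--1969.

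\bibitem{CW} A.~Carter and B.~C.~Ward, \emph{From configuration spaces to graph complexes via $\mathbf{FA}$-modules}, arXiv:2609.04033.

\bibitem{CGP} M.~Chan, S.~Galatius and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\M_g$}, J. Amer. Math. Soc. 34 (2021), 565--594.

\bibitem{CGP2} M.~Chan, S.~Galatius and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, in Facets of algebraic geometry, Vol.~I, Cambridge Univ. Press, 2022.

\bibitem{CFP} T.~Church, B.~Farb and A.~Putman, \emph{The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension}, Int. Math. Res. Not. (2012), 5025--5030.

\bibitem{CP} T.~Church and A.~Putman, \emph{The codimension-one cohomology of $SL_n\mathbb Z$}, Geom. Topol. 21 (2017), 999--1032.

\bibitem{Ecalle} J.~\'Ecalle, \emph{ARI/GARI, la dimorphie et l'arithm\'etique des multiz\^etas: un premier bilan}, J. Th\'eor. Nombres Bordeaux 15 (2003), 411--478.

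\bibitem{FP} N.~Fullarton and A.~Putman, \emph{The high-dimensional cohomology of the moduli space of curves with level structures}, J. Eur. Math. Soc. 22 (2020), 1261--1287.

\bibitem{Harer} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. 142 (2006), 307--338.

\bibitem{Kont} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{MSS} S.~Morita, T.~Sakasai and M.~Suzuki, \emph{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. 162 (2013), 965--1002.

\bibitem{PW} S.~Payne and T.~Willwacher, \emph{Weight 11 compactly supported cohomology of moduli spaces of curves}, arXiv:2302.04204.

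\bibitem{VdB} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008), 5711--5769.

\bibitem{Wong} Y.~M.~Wong, preprint on the vanishing of $H^{4g-2}(\M_{g,2};\Q)$, 2024.

\end{thebibliography}

\end{document}
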